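\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Bishop-Phelps theorem on the disc algebra]{The Bishop-Phelps theorem for weakly compact operators and bilinear forms on the disc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every weakly compact operator and every bounded bilinear form on the disc algebra is a limit of ones which attain their norm at finite Blaschke products. In contrast with $C(K)$ spaces, the Bollob\'as refinement fails, even for operators into a two-dimensional Hilbert space.
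\end{abstract}


\maketitle

\section{Introduction}

This paper is about norm attaining operators whose domain is the disc algebra. By the theorem of Bishop and Phelps \cite{BP}, every functional on a Banach space is a limit of norm attaining ones. Lindenstrauss \cite{L} found that the set $\mathcal{NA}(X,Y)$ of norm attaining operators need not be dense in the space $\mathcal{L}(X,Y)$ of all operators, and Mart\'in \cite{M1} that even a compact operator may lie outside its closure. So the question has to be decided separately for each classical space.

Bollob\'as observed that, for functionals, one can also control the point at which the norm is attained. We write $B_X$ for the closed unit ball of $X$ and $S_X$ for its unit sphere.

\begin{theorem}[\cite{Bol}]
Let $0<\eps<1$, $x\in B_X$ and $x^*\in S_{X^*}$, with $|1-x^*(x)|<\eps^2/4$. Then some $y\in S_X$ and $y^*\in S_{X^*}$ satisfy $y^*(y)=1$, $\|x-y\|<\eps$ and $\|x^*-y^*\|<\eps$.
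\end{theorem}

The corresponding notion for operators is due to Acosta, Aron, Garc\'ia and Maestre.

\begin{definition}[\cite{AAGM}]
A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if to each $\eps>0$ corresponds an $\eta>0$ with the following property. Whenever $T\in S_{\mathcal{L}(X,Y)}$, $x\in S_X$ and $\|Tx\|>1-\eta$, there are $S\in S_{\mathcal{L}(X,Y)}$ and $h\in S_X$ with $\|Sh\|=1$, $\|h-x\|<\eps$ and $\|S-T\|<\eps$.
\end{definition}

Much is known when the domain is $C(K)$. Johnson and Wolfe \cite{JW} approximated compact operators by norm attaining ones, and Schachermayer \cite{S} did so for all weakly compact operators. Alaminos, Choi, Kim and Pay\'a \cite{ACKP} proved that norm attaining bilinear forms are dense. Kim and Lee \cite{KL} showed that the real pair $(C(K),Y)$ has the BPBp for every uniformly convex $Y$, and Acosta \cite{Ac} treated complex scalars. The density of norm attaining operators between complex $C(K)$ spaces was obtained recently in \cite{GMR}.

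The disc algebra $A$ has been studied mainly as a range space. Bollob\'as-type theorems hold for Asplund operators into any uniform algebra \cite{CGK}, and for operators into $A$ under an equicontinuity condition \cite{BSS}. To our knowledge, it was not known whether the theorems of \cite{JW,S,ACKP} survive when the domain $C(K)$ is replaced by $A$. Their proofs do not. Johnson and Wolfe use contractive projections of finite rank, and $A$ has very few of these \cite{W}. Schachermayer's method moves a norming element of the bidual into $C(K)$ by means of a measurable multiplier, which destroys analyticity.

All Banach spaces below are complex unless we say otherwise. Our main result, Theorem~\ref{thm}, is that these three theorems do hold for $A$. In particular, $\mathcal{NA}(A,Y)$ is dense in $\mathcal{L}(A,Y)$ whenever $Y$ does not contain $c_0$. The proof shows that a generic operator is normed in the bidual by a function with very many zeros. Finitely many of them can then be selected so that their Blaschke product has almost prescribed values on the support of a singular measure.

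The result is sharp in two respects (Proposition~\ref{prop}). First, $(A,L_p)$ fails the BPBp for $1<p<\infty$, so the theorems of \cite{KL,Ac} do not extend to $A$. The same failure occurs for $H^\infty$ and for the polydisc algebras. Second, density itself fails on every nonzero closed ideal of $A$ which has a zero on the circle. The operator showing this has rank two, so over the complex field it also gives a negative answer to the question on finite rank operators recorded in \cite{M2}.

\section{Main Results}

Let $\D$ be the open unit disc, $\T$ the unit circle and $m$ normalized Lebesgue measure on $\T$. We refer to \cite{G} for standard facts about $A$ and $H^\infty$. For a closed set $E\subset\T$ with $m(E)=0$, put $A_E=\{x\in A: x|_E=0\}$.

We start with the negative statements. They explain why the norming functions in the main theorem are taken to be inner. The second order expansion along $e^{itf}$ is a device familiar from Haagerup's work on Grothendieck's inequality \cite{H}.

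\begin{proposition}\label{prop}
Let $1<p<\infty$ and let $Y$ be an $L_p$ space of dimension at least two.
\begin{enumerate}
\item[(a)] Let $X$ be a uniform algebra on a compact space $K$ which contains a non-invertible function $w$ with $|w|=1$ on $K$. Then $(X,Y)$ fails the BPBp.
\item[(b)] If $E\subset \T$ is closed, nonempty and $m(E)=0$, then some operator of rank two from $A_E$ to $Y$ is not in the closure of $\mathcal{NA}(A_E,Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take disjointly supported unit vectors $e_1,e_2\in Y$ and set $y_\pm=2^{-1/p}(e_1\pm e_2)$. With $\kappa=\max\{1,p-1\}$ we have
\[
\|\alpha y_++\beta y_-\|^2=\Big(\frac{|\alpha+\beta|^p+|\alpha-\beta|^p}{2}\Big)^{2/p}\leq|\alpha|^2+\kappa|\beta|^2 .
\]
For $p\leq2$ this is H\"older's inequality. For $p>2$ and fixed $|\alpha|,|\beta|$, the middle term is largest when $\alpha\bar\beta$ is real, and then it is the two-point inequality \cite{Be}.

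Let $d\gamma(t)=dt/(\pi\sqrt{t(1-t)})$ on $(0,1)$. Its moments are $\binom{2n}{n}4^{-n}$, so $\int(1-rt)^{-1}d\gamma(t)=(1-r)^{-1/2}$ for $0\leq r<1$. For $u\in B_{H^\infty}$, the Schwarz-Pick lemma gives $|u(t)-u(0)|\leq(1-|u(0)|^2)/(1-t|u(0)|)$. Hence
\begin{equation}\label{pick}
\int|u-u(0)|\,d\gamma\leq\sqrt{2(1-|u(0)|^2)} .
\end{equation}
Define $\varphi(u)=\int(u-u(0))\,d\gamma$, and $T_0:H^\infty\to Y$ by
\[
T_0u=u(0)y_++\frac{\varphi(u)}{2\sqrt\kappa}\,y_- .
\]
Then
\begin{equation}\label{T0}
|u(0)|^2\leq\|T_0u\|^2\leq\tfrac12\big(1+|u(0)|^2\big)\qquad(u\in B_{H^\infty}).
\end{equation}
If $v_n\in B_{H^\infty}$ and $v_n(0)\to1$, then $\int|v_n-1|\,d\gamma\to0$ by \eqref{pick}, and so
\begin{equation}\label{mult}
\sup_{u\in B_A}\|T_0(v_nu)-T_0u\|\to0 .
\end{equation}

\emph{Claim.} There are no operators $R_n\in\mathcal{L}(A,Y)$ and closed arcs $J_n\neq\T$ such that $R_n\to T_0|_A$ in norm, $\|R_n1\|=1$ and
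\begin{equation}\label{gap}
\|R_nu\|\leq\max\Big\{\sup_{J_n}|u|,\ \tfrac12\|u\|\Big\}\qquad(u\in A).
\end{equation}

Suppose that they exist. We may assume that $J_n$ is not a point. Let $y_n=R_n1$, and let $y_n^*=|y_n|^{p-2}\bar y_n$ be its norming functional. By \eqref{gap} and the Hahn-Banach theorem, $y_n^*R_n$ is represented by a measure $\mu_n+\frac12\mu_n'$, where $\mu_n$ is carried by $J_n$ and $\|\mu_n\|+\|\mu_n'\|\leq1$. As $y_n^*R_n1=1$, we see that $\mu_n'=0$ and that $\mu_n$ is a probability measure. Moreover $y_n\to y_+$, so $y_n^*$ converges to the norming functional of $y_+$. Hence $\int u\,d\mu_n\to u(0)$ for $u\in A$, and therefore $\mu_n\to m$ weak$^*$.

Let $f\in A$ be real on $J_n$ and put $v_t=R_n(e^{itf})$. By \eqref{gap}, $\|v_t\|\leq1$ for small real $t$. Thus
\[
\int\Big(|v_t|^p-|y_n|^p-p\re\big(|y_n|^{p-2}\bar y_n(v_t-y_n)\big)\Big)
\leq p\int(1-\cos tf)\,d\mu_n\leq\frac{pt^2}{2}\int f^2d\mu_n .
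\]
The first integrand is nonnegative by convexity. Along a sequence $t\to0$ we have $(v_t-y_n)/t\to iR_nf$ almost everywhere. The second derivative of $|\cdot|^p$ at $y\neq0$ in the direction $z$ is at least $p\min\{1,p-1\}|y|^{p-2}|z|^2$. Dividing by $t^2$ and using Fatou's lemma, we obtain
\[
\int_{\{y_n\neq0\}}|y_n|^{p-2}|R_nf|^2\leq C_p\int f^2d\mu_n,\qquad C_p=\frac1{\min\{1,p-1\}} .
\]
Let $\chi$ equal $1$ on the support of $e_1$ and $-1$ elsewhere. The Cauchy-Schwarz inequality gives $|y_n^*(\chi R_nf)|^2\leq C_p\int f^2d\mu_n$.

Now map $\D$ conformally onto the upper half of the unit disc, so that $J_n$ goes onto $[-1,1]$. Polynomials in this map are dense in $A$ by Mergelyan's theorem. Each of them has the form $f_1+if_2$, with $f_1,f_2\in A$ real on $J_n$. It follows that
\[
|y_n^*(\chi R_nu)|^2\leq2C_p\int|u|^2d\mu_n\qquad(u\in A).
\]
Letting $n\to\infty$, we get $|\varphi(u)|^2\leq8\kappa C_p\int|u|^2dm$. This is impossible, since $\varphi(z^n)=\binom{2n}{n}4^{-n}\sim(\pi n)^{-1/2}$ is not square summable. The claim is proved.

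(a) Let $\tau$ be a probability measure on $K$ representing a character which vanishes at $w$. Then $\int xw^n\,d\tau=0$ for $x\in X$ and $n\geq1$. In particular $w$ maps $\tau$ to $m$, and
\[
Px(z)=\int x\,\frac{1-|z|^2}{|w-z|^2}\,d\tau=\sum_{n\geq0}z^n\int x\bar w^n\,d\tau
\]
defines a contraction $P:X\to H^\infty$. It satisfies $P1=1$ and $P((u\circ w)x)=u\,Px$ for $u\in A$. The operator $T=T_0P$ has norm one. For $\delta>0$ the function $x_\delta=((1-w)/2)^\delta$ lies in $S_X$, and $\|Tx_\delta\|\geq Px_\delta(0)=2^{-\delta}$.

The BPBp would provide $\delta_n\to0$, norm one operators $S_n\to T$ and $h_n\in S_X$ with $\|S_nh_n\|=1$ and $\|h_n-x_{\delta_n}\|<1/(4n)$. Put $R_nu=S_n((u\circ w)h_n)$. Since $Ph_n(0)\to1$, \eqref{mult} gives $R_n\to T_0|_A$. Also $|h_n|\leq1/2$ wherever $w$ lies in a suitable open arc around $1$, so \eqref{gap} holds. This contradicts the claim.

(b) By Fatou's theorem there is $f\in B_A$ with $f=1$ on $E$ and $|f(0)|<1$. The functions $((1-f)/2)^\delta\in A_E$, with $\delta\to0$, show that $T=T_0|_{A_E}$ has norm one. If $T$ were in the closure of $\mathcal{NA}(A_E,Y)$, there would be $S_n\to T$ and unit vectors $h_n\in A_E$ with $\|S_n\|=\|S_nh_n\|=1$ and $h_n(0)\geq0$. By \eqref{T0}, $h_n(0)\to1$. Each $h_n$ has modulus at most $1/2$ near a point of $E$. So the operators $R_nu=S_n(h_nu)$ contradict the claim. The rank of $T$ is exactly two, by the Bishop-Phelps theorem.
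\end{proof}

We come to the main theorem.

\begin{theorem}\label{thm}
Let $Y$ be a Banach space and let $\eps>0$.
\begin{enumerate}
\item[(a)] For every weakly compact $T\in\mathcal{L}(A,Y)$ there are a weakly compact $S\in\mathcal{L}(A,Y)$ and a finite Blaschke product $h$ such that $\|S-T\|<\eps$ and $\|Sh\|=\|S\|$. If $T$ is compact, then $S$ can be taken compact. In particular, $\mathcal{NA}(A,Y)$ is dense in $\mathcal{L}(A,Y)$ if $Y$ contains no isomorphic copy of $c_0$.
\item[(b)] Every bounded bilinear form on $A\times A$ is within $\eps$ of one which attains its norm at a pair of finite Blaschke products.
\end{enumerate}
\end{theorem}

By the Beurling-Rudin theorem \cite{R}, a nonzero closed ideal of $A$ is the product of an inner function and $A_E$, where $E$ is the set of its common zeros on $\T$. It is therefore isometric to $A_E$. So Theorem~\ref{thm} and Proposition~\ref{prop} settle the problem for all closed ideals.

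\begin{corollary}
For a nonzero closed ideal $X$ of $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every weakly compact operator on $X$ is a limit of norm attaining operators.
\item[(ii)] $\mathcal{NA}(X,\ell_2^2)$ is dense in $\mathcal{L}(X,\ell_2^2)$.
\item[(iii)] The functions in $X$ have no common zero on $\T$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm} needs some preparation and four lemmas. Let $\sigma$ be a finite positive singular measure on $\T$, and put
\[
\mu=m+\sigma,\qquad H=H^\infty\oplus_\infty L_\infty(\sigma)\subset L_\infty(\mu).
\]
We write elements of $H$ as $g=(g^{\mathrm a},g^{\mathrm s})$, and we regard $A$ as a subspace of $H$. An element $g$ is \emph{unimodular} if $|g|=1$ $\mu$-almost everywhere.

The ball $B_H$ is the closure of $B_A$ in $L_1(\mu)$. Indeed, $B_H$ is closed. If $g\in B_H$ and $k\in L_\infty(\mu)$, the F. and M. Riesz theorem gives
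\[
\Big|\int gk\,d\mu\Big|\leq\inf_{f\in H^1_0}\|k\mu+fm\|=\sup_{x\in B_A}\Big|\int xk\,d\mu\Big| ,
\]
so $g$ cannot be separated from $B_A$.

Call an operator $T$ on $A$ or on $H$ \emph{$\mu$-continuous} if for each $\eps>0$ there is $\delta>0$ such that
\[
\|x\|\leq2\quad\text{and}\quad\int|x|\,d\mu\leq\delta\qquad\text{imply}\qquad\|Tx\|<\eps .
\]
Such an operator on $A$ extends uniquely to a $\mu$-continuous operator on $H$, and then $T(B_H)\subset\overline{T(B_A)}$. So the extension preserves the norm, compactness and weak compactness.

We use the following results of Delbaen \cite{D} and Kislyakov \cite{K}; see \cite[Section 7]{P}.
\begin{itemize}
\item Every relatively weakly compact subset of $A^*$ consists of the restrictions to $A$ of a relatively weakly compact set of measures on $\T$.
\item Every operator from $A$ into a space without copies of $c_0$ is weakly compact. This applies to the range $A^*$, which is weakly sequentially complete.
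\end{itemize}
A relatively weakly compact set of measures is uniformly absolutely continuous with respect to one positive measure. Applying the first result to $T^*(B_{Y^*})$, we conclude that \emph{every weakly compact operator $T$ on $A$ is $\mu$-continuous for some $\sigma$}.

In the four lemmas we assume that $\sigma\neq0$ and that its closed support $F$ satisfies $m(F)=0$. We write $L_2(\sigma)$ for the \emph{real} Hilbert space, with norm $\|\cdot\|_2$. For a real measure $\tau$ on $F$, let
\[
\widetilde\tau(e^{it})=\int\cot\frac{t-s}{2}\,d\tau(e^{is})\qquad(e^{it}\notin F)
\]
be its conjugate function, and write $\widetilde q=\widetilde{q\sigma}$ for $q\in L_2(\sigma)$. If $\tau\geq0$, then Boole's classical formula reads
\begin{equation}\label{boole}
m\{\widetilde\tau>\lambda\}=m\{\widetilde\tau<-\lambda\}=\frac1\pi\arctan\frac{\|\tau\|}{\lambda}\qquad(\lambda>0).
\end{equation}
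Indeed, for $\tau\neq0$ the Herglotz integral of $\tau$ has boundary values $i\widetilde\tau$. So it equals $\|\tau\|(1+\Theta)/(1-\Theta)$ with $\Theta$ inner and $\Theta(0)=0$, and such a $\Theta$ preserves $m$. By the Jordan decomposition, \eqref{boole} gives
\begin{equation}\label{weak}
m\{|\widetilde\tau|>\lambda\}\leq2\|\tau\|/\lambda
\end{equation}
for every real measure $\tau$ on $F$.

The set $F$ is totally disconnected. List its nonempty relatively clopen subsets as $Q_1,Q_2,\dots$, with repetitions if necessary. Put $\sigma_j=\sigma|_{Q_j}$ and
\[
G_{n,\lambda}=\Big\{\xi\in\T\setminus F:\ \max_{j\leq n}|\widetilde\sigma_j(\xi)|>\lambda\Big\}.
\]
By \eqref{boole}, this open set is nonempty and
\begin{equation}\label{size}
m(G_{n,\lambda})\leq n\|\sigma\|/\lambda .
\end{equation}

\begin{lemma}\label{conj}
Let $\lambda_n\geq n$, and let $E_n\subset\T\setminus F$ be Borel sets with $m(G_{n,\lambda_n}\setminus E_n)\leq1/(n\lambda_n)$. Then every nonzero $q\in L_2(\sigma)$ satisfies
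\[
\liminf_{n}\int_{E_n}\widetilde q^{\,+}\,dm>0 .
\]
\end{lemma}

\begin{proof}
Locally constant functions are dense in $L_1(\sigma)$. So there is such a function $q_0$ with $\int|q-q_0|\,d\sigma<\frac1{64}\int|q_0|\,d\sigma$. On one of its level sets $Q_j$ it takes a value $c\neq0$ with
\[
\int_{Q_j}|q-c|\,d\sigma<\frac{|c|\,\sigma(Q_j)}{64}.
\]
Write $q\sigma=c\sigma_j+\tau_1+\tau_2$, where $\tau_1=(q-c)\sigma_j$ and $\tau_2$ is carried by $F\setminus Q_j$. Let $V_\lambda=\{\operatorname{sign}(c)\,\widetilde\sigma_j>\lambda\}$.

For large $\lambda$ we have $m(V_\lambda)\geq\sigma(Q_j)/(4\lambda)$ by \eqref{boole}. The sets $V_\lambda$ shrink towards $Q_j$, near which $\widetilde\tau_2$ is bounded. So $|\widetilde\tau_2|\leq|c|\lambda/4$ on $V_\lambda$ for large $\lambda$. By \eqref{weak}, $m\{|\widetilde\tau_1|>|c|\lambda/4\}\leq\sigma(Q_j)/(8\lambda)$. Hence $\widetilde q\geq|c|\lambda/2$ on a subset of $V_\lambda$ of measure at least $\sigma(Q_j)/(8\lambda)$. As $V_{\lambda_n}\subset G_{n,\lambda_n}$ for $n\geq j$, for large $n$ we get
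\[
\int_{E_n}\widetilde q^{\,+}\,dm\geq\frac{|c|}{2}\Big(\frac{\sigma(Q_j)}{8}-\frac1n\Big).\qedhere
\]
\end{proof}

For $0\neq z\in\D$ let
\[
\beta_z(\xi)=\frac{|z|}{z}\,\frac{z-\xi}{1-\bar z\xi},\qquad\theta_z=\Arg\beta_z|_F\in L_2(\sigma).
\]
An inner function $k$ satisfies $\int|k-1|^2dm=2-2\re k(0)$. So, for a finite set $Z\subset\D\setminus\{0\}$,
\begin{equation}\label{tail}
\int\Big|1-\prod_{z\in Z}\beta_z\Big|^2dm\leq2\sum_{z\in Z}(1-|z|).
\end{equation}
If $z=re^{it}$ and $v=e^{i(s-t)}$, then $1-\beta_z(e^{is})=(1-r)(1+v)/(1-rv)$. It follows that, as $r\to1$,
\begin{equation}\label{phase}
\theta_z(e^{is})=(1-r)\cot\frac{t-s}{2}+O\big((1-r)^2\big),
\end{equation}
uniformly for $e^{is}\in F$ and for $e^{it}$ in a compact subset of $\T\setminus F$.

We say that $g\in H$ is \emph{rich} if it is unimodular and has the following property. For each $0<\rho<1$, the sums $\sum_{z\in Z}\theta_z$, over the finite sets $Z$ of zeros of $g^{\mathrm a}$ in $\{\rho<|z|<1\}$, are dense in $L_2(\sigma)$.

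Let $U_n$ be the set of those $g\in B_H$ for which there are a number $\lambda\geq n$, a Borel set $E\subset\T\setminus F$ and a finite set $Z$ of zeros of $g^{\mathrm a}$ in $\{1-1/n<|z|<1\}$ such that
\begin{gather}
m(G_{n,\lambda}\setminus E)\leq\frac1{n\lambda},\qquad\sum_{z\in Z}\|\theta_z\|_2^2\leq2^{-n},\label{U1}\\
\sum_{z\in Z}\langle\theta_z,q\rangle^+\geq\frac12\int_E\widetilde q^{\,+}\,dm-2^{-n}\|q\|_2\qquad(q\in L_2(\sigma)).\label{U2}
\end{gather}
The next argument is of the kind used for Pecherskii's rearrangement theorem \cite{Pe}.

\begin{lemma}\label{rich}
Every unimodular $g\in\bigcap_nU_n$ is rich.
\end{lemma}

\begin{proof}
Let $Z_n$ be the set of zeros witnessing that $g\in U_n$. Fix $0<\rho<1$ and $\eps>0$. The sets $Z_n$ are finite and tend to the circle. So we can choose infinitely many indices $n$ for which they are pairwise disjoint and lie in $\{|z|>\rho\}$, and such that their union $Z$ satisfies $\sum_{z\in Z}\|\theta_z\|_2^2<\eps^2$. By \eqref{U2} and Lemma~\ref{conj},
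\[
\sum_{z\in Z}\langle\theta_z,q\rangle^+=\infty\qquad\text{for every }q\neq0 .
\]
Thus no nonzero functional is bounded above on the convex set of finite sums $\sum t_z\theta_z$ with $z\in Z$ and $0\leq t_z\leq1$. This set is therefore dense in $L_2(\sigma)$.

Given such a sum, take independent random variables $\xi_z\in\{0,1\}$ with means $t_z$. Then
\[
\mathbb{E}\Big\|\sum(\xi_z-t_z)\theta_z\Big\|_2^2=\sum t_z(1-t_z)\|\theta_z\|_2^2<\eps^2 .
\]
So the sum is within $\eps$ of one whose coefficients are all $0$ or $1$.
\end{proof}

We now show that maximizers are generically rich. The tool is a rank one perturbation in the manner of Lindenstrauss \cite{L}, with a functional chosen so as to force zeros.

\begin{lemma}\label{generic}
Let $\W\neq\{0\}$ be a closed subspace of $\mathcal{L}(H,Y)$ which consists of $\mu$-continuous operators. Suppose that $\W$ contains the operator $x\mapsto(\int xk\,d\mu)\,Tb$ whenever $T\in\W$, $b\in H$ and $k\in L_1(\mu)$. Then all $T$ in a dense $G_\delta$ subset of $\W$ have the following property. Every sequence $(g_i)$ in $B_H$ with $\|Tg_i\|\to\|T\|$ has a subsequence which converges in $L_1(\mu)$ to a rich $g$, and $\|Tg\|=\|T\|$.
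\end{lemma}

\begin{proof}
Let $\mathcal{O}_n$ be the set of $T\in\W$ for which there are $\eta>0$ and a unimodular $b\in H$ such that every $g\in B_H$ with $\|Tg\|>\|T\|-\eta$ satisfies
\begin{equation}\label{On}
g\in U_n\qquad\text{and}\qquad\min_{\zeta\in\T}\int|g-\zeta b|\,d\mu<\frac1n .
\end{equation}
This set is open, because $b$ and $\eta/3$ serve for every operator within $\eta/3$ of $T$.

Suppose that $T\in\bigcap_n\mathcal{O}_n$ and $\|Tg_i\|\to\|T\|$. By \eqref{On}, the sequence $(g_i)$ is totally bounded in $L_1(\mu)$. Let $g$ be the limit of a subsequence. Then $\|Tg\|=\|T\|$ by $\mu$-continuity, so $g$ satisfies \eqref{On} for every $n$. Hence $g$ is unimodular, and it is rich by Lemma~\ref{rich}. By Baire's theorem, it remains to show that each $\mathcal{O}_n$ is dense.

We first record two estimates. For a large integer $N$ and $1\leq l\leq N$, let $I_l$ be the closed arc of measure $1/N$ centred at $e^{2\pi il/N}$. Put
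\[
r=1-\frac1N,\qquad a_l=re^{2\pi il/N},\qquad D_l=\Big\{z:|z-a_l|\leq\frac1{2N}\Big\}.
\]
These discs are disjoint, and $z/|z|\in I_l$ for $z\in D_l$. The Blaschke product with zeros $a_1,\dots,a_N$ is $(z^N-r^N)/(1-r^Nz^N)$. Its value at $z=e^{2\pi il/N}(r+v/N)$ tends to $(e^{v-1}-e^{-1})/(1-e^{v-2})$ uniformly for $|v|=1/2$, and this limit has no zeros on that circle. So there is an absolute constant $c_0>0$ such that, for large $N$ and all $\Lambda\subset\{1,\dots,N\}$,
\begin{equation}\label{lower}
\Big|\prod_{j\in\Lambda}\beta_{a_j}\Big|\geq2c_0\qquad\text{on every }\partial D_l .
\end{equation}
Next, let $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$ be the Poisson kernel. For $z\in D_l$ and $\xi\in\T$ we have $|\xi-z|\geq|\xi-a_l|/2$ and $1-|z|^2\leq3(1-|a_l|^2)$. Thus
\begin{equation}\label{harnack}
P_z\leq12P_{a_l}\qquad(z\in D_l).
\end{equation}

Fix $n$, a nonzero $T\in\W$ and $\eps>0$. Choose $0<\eta<\|T\|$ so small that $s=2\sqrt{\eta/\eps}$ satisfies
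\begin{equation}\label{s}
2\|\mu\|s<1/n\qquad\text{and}\qquad48n^2\|\sigma\|s\leq c_0 .
\end{equation}
By Fisher's theorem \cite{F}, $B_A$ is the closed convex hull of the finite Blaschke products. So one of them, $b_0$, satisfies $\|Tb_0\|>\|T\|-\eta/2$. Let $\delta$ correspond to $\eta/2$ in the definition of $\mu$-continuity of $T$. Choose $\lambda\geq n$ with $2n\|\sigma\|/\lambda\leq\delta^2$. Then choose a nonempty finite union $L\subset G_{n,\lambda}$ of nondegenerate closed arcs with $m(G_{n,\lambda}\setminus L)<1/(2n\lambda)$.

From now on $N$ is large, in a way which depends only on $n$, $\sigma$, $b_0$, $\lambda$ and $L$. Let $\Lambda=\{l:I_l\subset L\}$ and let $M$ be its cardinality. Then $M\geq1$, $|b_0|\geq1/2$ on every $D_l$, and, in view of \eqref{size},
\begin{equation}\label{count}
m\Big(G_{n,\lambda}\setminus\bigcup_{l\in\Lambda}I_l\Big)\leq\frac1{2n\lambda},\qquad\frac MN\leq\frac{n\|\sigma\|}{\lambda}.
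\end{equation}
Define a unimodular $b\in H$ and a probability measure $\nu\ll\mu$ by
\[
b=\Big(b_0\prod_{l\in\Lambda}\beta_{a_l},\ b_0|_F\Big),\qquad
\nu=\frac{\mu}{2\|\mu\|}+\frac1{2M}\sum_{l\in\Lambda}P_{a_l}\,m .
\]
By \eqref{tail} and \eqref{count}, $\int|b-b_0|\,d\mu\leq\sqrt{2M/N}\leq\delta$. Hence $\|Tb\|>\|T\|-\eta$. Put
\[
Sx=Tx+\eps\Big(\int x\bar b\,d\nu\Big)\frac{Tb}{\|Tb\|}.
\]
Then $S\in\W$, $\|S-T\|\leq\eps$ and $\|S\|\geq\|Sb\|>\|T\|+\eps-\eta$. We shall check that $S\in\mathcal{O}_n$.

Let $g\in B_H$ satisfy $\|Sg\|>\|S\|-\eta$. Then $|\int g\bar b\,d\nu|>1-2\eta/\eps$. So $\int|g-\zeta b|^2d\nu<4\eta/\eps$ for some $\zeta\in\T$, and therefore
\[
\int|g-\zeta b|\,d\nu\leq s .
\]
Together with \eqref{s}, this gives the second condition in \eqref{On}.

Call $l\in\Lambda$ \emph{good} if $\int|g^{\mathrm a}-\zeta b^{\mathrm a}|P_{a_l}\,dm<c_0/12$. At most $24sM/c_0$ indices in $\Lambda$ are not good. Let $E$ be the union of the arcs $I_l$ with $l$ good. By \eqref{s} and \eqref{count},
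\[
m(G_{n,\lambda}\setminus E)\leq\frac1{2n\lambda}+\frac{24s}{c_0}\cdot\frac{n\|\sigma\|}{\lambda}\leq\frac1{n\lambda}.
\]
If $l$ is good, then $|g^{\mathrm a}-\zeta b^{\mathrm a}|<c_0\leq|b^{\mathrm a}|$ on $\partial D_l$, by \eqref{harnack} and \eqref{lower}. Since $b^{\mathrm a}(a_l)=0$, Rouch\'e's theorem gives a zero $z_l\in D_l$ of $g^{\mathrm a}$. Let $Z$ be the set of these zeros, and note that $1/(2N)\leq1-|z_l|\leq3/(2N)$.

In the remaining estimates the constants $C,C'$ depend only on $L$ and $\sigma$. By \eqref{phase}, $\|\theta_{z_l}\|_2\leq C/N$, so $\sum_{z\in Z}\|\theta_z\|_2^2\leq C^2/N$. For $q\in L_2(\sigma)$, the function $\widetilde q$ is Lipschitz on $L$ with constant $C\|q\|_2$. So \eqref{phase} also yields
\[
\langle\theta_{z_l},q\rangle^+\geq\frac1{2N}\,\widetilde q^{\,+}\Big(\frac{z_l}{|z_l|}\Big)-\frac{C\|q\|_2}{N^2}
\geq\frac12\int_{I_l}\widetilde q^{\,+}\,dm-\frac{C'\|q\|_2}{N^2}.
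\]
Summing over the good indices, we obtain \eqref{U1} and \eqref{U2} for large $N$. Thus $g\in U_n$, and $S\in\mathcal{O}_n$.
\end{proof}

The last lemma is the substitute for the multipliers which are used on $C(K)$ in \cite{S,KL}. Operators which combine a multiplier with a rank one term were used for uniform algebra ranges in \cite{CGK}.

\begin{lemma}\label{move}
Let $g\in H$ be rich and let $\delta>0$. There are a finite Blaschke product $h$ and an operator $\Phi:A\to H$ such that
\[
\|\Phi\|\leq1,\qquad\Phi h=g,\qquad\int|\Phi x-x|\,d\mu\leq\delta\quad(x\in B_A).
\]
\end{lemma}

\begin{proof}
Write $g^{\mathrm a}=B\Theta$, where $B$ is a Blaschke product and $\Theta$ is an inner function without zeros. By Frostman's theorem there are arbitrarily small $\alpha\in\D$ for which
\[
B_\alpha=B\,\frac{\Theta-\alpha}{1-\bar\alpha\Theta}
\]
is a Blaschke product, where we allow a unimodular constant factor. We have $\|B_\alpha-g^{\mathrm a}\|_\infty\leq2|\alpha|/(1-|\alpha|)$. On $\T$ put
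\[
\omega=\frac{|1-\bar\alpha\Theta|^2}{(1+|\alpha|)^2}.
\]
Then $0\leq\omega\leq1$ and $1-\omega\leq4|\alpha|$. Since $|\Theta|=1$ almost everywhere,
\begin{equation}\label{omega}
\omega g^{\mathrm a}=B_\alpha\,\frac{(1-\bar\alpha\Theta)^2}{(1+|\alpha|)^2}\in B_\alpha H^\infty .
\end{equation}
Fix such an $\alpha$ with $8|\alpha|+\|B_\alpha-g^{\mathrm a}\|_\infty\leq\delta/4$.

For $0<\rho<1$, let $h_0$ be the partial product of $B_\alpha$ formed with its constant factor and its zeros in $\{|z|\leq\rho\}$. Choose $\rho$ so close to $1$ that $\int|h_0-B_\alpha|\,dm\leq\delta/4$, and that the sum of $2(1-|z|)$ over the remaining zeros is at most $(\delta/4)^2$. Since $g$ is rich, there is a finite set $Z$ of zeros of $B$ in $\{|z|>\rho\}$ with
\[
\int\Big|\sum_{z\in Z}\theta_z-\Arg(g^{\mathrm s}\bar h_0)\Big|\,d\sigma\leq\frac\delta4 .
\]
The finite Blaschke product $h=h_0\prod_{z\in Z}\beta_z$ divides $B_\alpha$. We have $\int|h-g^{\mathrm s}|\,d\sigma\leq\delta/4$, and $\int|h-h_0|\,dm\leq\delta/4$ by \eqref{tail}. Hence
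\begin{equation}\label{close}
\int|h-g|\,d\mu+8|\alpha|\leq\delta .
\end{equation}

Let $\psi(x)=\int x\bar h\,dm$, and define
\[
\Phi x=\Big(\omega g^{\mathrm a}\bar h\,x+(1-\omega)g^{\mathrm a}\,\psi(x),\ \ g^{\mathrm s}\bar h\,x\Big)\qquad(x\in A).
\]
By \eqref{omega}, both $\omega g^{\mathrm a}\bar h$ and $(1-\omega)g^{\mathrm a}$ belong to $H^\infty$, so $\Phi x\in H$. Since $0\leq\omega\leq1$, we have $\|\Phi\|\leq1$. Since $\psi(h)=1$, we have $\Phi h=g$. Finally, for $x\in B_A$,
\[
\int|\Phi x-x|\,d\mu\leq\int|g\bar h-1|\,d\mu+2\int(1-\omega)\,dm\leq\delta
\]
by \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
(a) Choose $\sigma$ so that $T$ is $\mu$-continuous, and extend $T$ to $H$. By regularity there are compact sets $F_0$ with $m(F_0)=0$ and $\sigma(\T\setminus F_0)$ arbitrarily small. The operator
\[
x\mapsto T(x^{\mathrm a},1_{F_0}x^{\mathrm s})
\]
is then arbitrarily close to $T$. It is weakly compact and $(m+\sigma|_{F_0})$-continuous, and it is compact if $T$ is. So we may assume that the support of $\sigma$ is Lebesgue null. Adding a point mass if necessary, we may assume that $\sigma\neq0$. We may also assume that $T\neq0$.

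Let $\W$ be the space of all weakly compact $\mu$-continuous operators from $H$ to $Y$. If $T$ is compact, take only the compact ones. Lemma~\ref{generic} gives $T_1\in\W$ and a rich $g$ with $\|T_1-T\|<\eps/2$ and $\|T_1g\|=\|T_1\|$. Let $\delta$ correspond to $\eps/2$ in the definition of $\mu$-continuity of $T_1$, and take $h$ and $\Phi$ from Lemma~\ref{move}. The operator $S=T_1\Phi$ is weakly compact, and it is compact if $T$ is. It satisfies $\|S-T_1|_A\|\leq\eps/2$ and
\[
\|S\|\leq\|T_1\|=\|T_1g\|=\|Sh\| .
\]
The last assertion of (a) follows, since all operators from $A$ into a space without copies of $c_0$ are weakly compact.

(b) Let $V$ be a bounded bilinear form on $A\times A$. The operators $x\mapsto V(x,\cdot)$ and $y\mapsto V(\cdot,y)$ from $A$ to $A^*$ are weakly compact, so both are $\mu$-continuous for a common $\sigma$. Thus $V$ is uniformly continuous on $B_A\times B_A$ for the $L_1(\mu)$ metric. It extends, with the same norm, to a form on $H\times H$ whose two associated operators from $H$ to $H^*$ are $\mu$-continuous. Making the reduction of (a) in both variables, we may assume that $\sigma$ is nonzero with Lebesgue null support, and that $V\neq0$.

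Let $\W$ be the Banach space of all forms on $H\times H$ with both associated operators $\mu$-continuous. If $W\in\W$, $b\in H$ and $k\in L_1(\mu)$, then $\W$ contains the forms
\[
(x,y)\mapsto\Big(\int xk\,d\mu\Big)W(b,y)\qquad\text{and}\qquad(x,y)\mapsto\Big(\int yk\,d\mu\Big)W(x,b).
\]
So Lemma~\ref{generic} applies to each of the two isometric embeddings of $\W$ into $\mathcal{L}(H,H^*)$. Choose $V_1$ in the intersection of the two resulting dense $G_\delta$ sets, with $\|V_1-V\|<\eps/2$.

Take $x_i,y_i\in B_H$ with $|V_1(x_i,y_i)|\to\|V_1\|$. After passing twice to a subsequence, $x_i$ and $y_i$ converge in $L_1(\mu)$ to rich elements $g$ and $g'$, and $|V_1(g,g')|=\|V_1\|$. Let $h,\Phi$ and $h',\Phi'$ be given by Lemma~\ref{move} for $g$ and $g'$. If $\delta$ is small enough, then the form $(x,y)\mapsto V_1(\Phi x,\Phi'y)$ is within $\eps/2$ of $V_1$ on $A\times A$. Its norm is at most $\|V_1\|$, and its value at $(h,h')$ is $V_1(g,g')$. Hence it attains its norm at $(h,h')$.
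\end{proof}

\end{document}
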